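\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\mathrm D}
\newcommand{\es}{\varnothing}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Geometric Erd\H{o}s-Hajnal in rank four]{The geometric
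Erd\H{o}s-Hajnal conjecture for binary colourings of rank at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chun, Douthitt, Ge, Huynh, Kroeker and Nelson conjectured that, once a
colouring $c_0$ of $\PG(k-1,q)$ is forbidden, every colouring of
$\PG(n-1,q)$ omits a colour on some subspace whose dimension is polynomial
in $n$. We prove this for $q=2$ and $k\le 4$, for every $c_0$ and any
number of colours. In particular, the off-diagonal Ramsey numbers
$R_2(3,t)$ and $R_2(4,t)$ are bounded by a polynomial in $t$.

We also disprove the linear strengthening of the conjecture proposed by
Fox, for every pair $(k,q)\ne(2,2)$ with $k\ge2$.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Erd\H{o}s and Hajnal \cite{eh} asked whether an edge-coloured complete
graph with no copy of some fixed coloured clique must omit a colour on a
polynomially large set of vertices. With two colours this is their
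well-known conjecture on induced subgraphs. With three or more, Hajebi
\cite{haj} recently showed that the answer is negative.

Chun, Douthitt, Ge, Huynh, Kroeker and Nelson \cite{cdghkn} posed the
corresponding problem for projective geometries. An \emph{$s$-colouring} of
$\PG(n-1,q)$ maps its points to $\{1,\dotsc,s\}$. If $c_0$ and $c$ are
colourings of $\PG(k-1,q)$ and $\PG(n-1,q)$, then $c$ is \emph{$c_0$-free}
if no injective linear map $\bF_q^k\to\bF_q^n$ preserves the colour of
every point. A subspace is \emph{homogeneous} if one of the $s$ colours
does not occur on it. Dimension always means vector space dimension, which
is matroid rank.

\begin{conjecture}[{\cite[Conjecture 1.2]{cdghkn}}]\label{conj}
Let $s\ge2$ and let $c_0$ be an $s$-colouring of $\PG(k-1,q)$. There exist
$\delta,C>0$ such that every $c_0$-free $s$-colouring of $\PG(n-1,q)$ has a
homogeneous subspace of dimension at least $Cn^\delta$.
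\end{conjecture}

The following cases are proved in \cite{cdghkn}:
\begin{itemize}
\item $c_0$ is a non-rainbow colouring of the triangle $\PG(1,2)$, with
  $\delta=\tfrac17$;
\item $c_0$ is the rainbow triangle and $s=3$, with $\delta=1$;
\item $s=2$ and a colour class of $c_0$ is a basis of the Fano plane
  $\PG(2,2)$, with $\delta=\tfrac17$;
\item $s=2$ and $c_0$ splits $\PG(1,3)$ into two pairs, with $\delta=1$.
\end{itemize}
The first rests on work of Kelley and Meka \cite{km} and of Hunter and
Pohoata \cite{hp}. The others use exact structure theorems that are
specific to $c_0$. We know of no further cases beyond these and their
immediate consequences. They leave open, for instance, the rainbow triangle
with $s=4$ and the monochromatic Fano plane with $s=2$.

\subsection*{Results}
Our main theorem covers every colouring of the triangle, the Fano plane and
$\PG(3,2)$, with constants that do not depend on the number of colours.

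\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that Conjecture~\ref{conj}
holds, with this $\delta$ and $C=\tfrac14$, whenever $q=2$ and
$1\le k\le4$.
\end{theorem}

We do not compute $\delta$, and we claim no improvement to the exponents in
the cases listed above. Theorem~\ref{main} is a consequence of a statement
about arbitrary sets. Given subsets $A_v$ of a binary vector space $V$,
indexed by the fifteen nonzero vectors $v\in\bF_2^4$, a \emph{transversal}
is an injective linear map $\xi\colon\bF_2^4\to V$ with $\xi(v)\in A_v$ for
all $v\neq 0$.

\begin{theorem}\label{maintrans}
There is a constant $C$ such that the following holds for all $t\ge1$ and
$n\ge(2t)^C$. If each of the fifteen sets $A_v\sse\bF_2^n$ contains a
nonzero vector of every $t$-dimensional subspace, then the sets have a
transversal.
\end{theorem}

Let $R_2(k,t)$ be the least $n$ for which every red-blue colouring of
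$\PG(n-1,2)$ has a red subspace of dimension $k$ or a blue subspace of
dimension $t$. Hunter and Pohoata \cite{hp} proved that $R_2(2,t)=O(t^7)$.
The general upper bounds are of tower type \cite{fy}, and we know of no
earlier polynomial bound for any $k\ge3$. Taking every $A_v$ to be the set
of red points gives the following.

\begin{corollary}
There is a constant $C$ such that $R_2(3,t)\le R_2(4,t)\le(2t)^C$ for all
$t\ge1$.
\end{corollary}

Fox suggested that Conjecture~\ref{conj} should always hold with $\delta=1$
\cite[Conjecture 1.4]{cdghkn}. This fails with two colours for every $k\ge2$
and every $q$, except possibly $(k,q)=(2,2)$.

\begin{theorem}\label{mainlower}
Let $k\ge2$, and let $c_0$ be the $2$-colouring of $\PG(k-1,q)$ in which
exactly one point has colour $1$. If Conjecture~\ref{conj} holds for $c_0$
and $s=2$ with exponent $\delta$, then $\delta\le\frac1{(k-1)(q-1)}$.
\end{theorem}

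The proof of Theorem~\ref{maintrans} has two parts. In
Sections~\ref{secspread}--\ref{secsparse} we show that, if there is no
transversal, then some $A_v$ is exponentially sparse on the solution set of
polynomially many equations of degree at most three. This solution set need
not contain the origin, so it supplies only one layer of a flag. As in the
usual deduction of the projective Ramsey theorem from the affine one
\cite{sp}, we need $15t$ nested layers, and we cannot afford a polynomial
loss at each. Sections~\ref{secreg} and~\ref{seceh} show how to avoid this
loss. The number of \emph{nonlinear} equations needed for a new layer is
independent of the number already imposed, and every other cost is paid in
linear equations.

Several ideas come from earlier work. The decomposition in
Lemma~\ref{sum} follows Jaber, Liu, Lovett, Ostuni and Sawhney
\cite{jllos}. We apply inverse theorems to dual functions, as Peluse and
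Prendiville \cite{pp} do. Lemma~\ref{equi} is a form of the
equidistribution of high-rank polynomials \cite{bfhhl}, and polynomial
structure was lifted from a random subspace, in a qualitative setting, by
Hatami and Lovett \cite{hl}. Green and Tao \cite{gt} used linear
restrictions to maintain high rank during an iteration. Finally, we recall
that a one-sided comparison of shifted products, in the spirit of
Lemma~\ref{shift} but over the integers, appears in a 2026 OpenAI preprint
on Szemer\'edi's theorem. We have not been able to confirm this
attribution, and we use no result from that work.

\section{Preliminaries}

A \emph{space} is a finite-dimensional vector space over $\bF_2$. We write
$[m]=\{1,\dotsc,m\}$, and $h_S=\sum_{i\in S}h_i$ for a tuple $h$ of
vectors. Averages $\E$ are uniform unless another distribution is given. A
complex-valued function is \emph{bounded} if its modulus is at most $1$.
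The parameters $K,L,M,T,m,r,t$ are positive integers. Implied constants are
absolute, and $\poly(a,b,\dotsc)$ denotes an integer $(2ab\cdots)^C$, where
$C$ is a large absolute constant that may change between occurrences.

We use polynomials in the sense of Tao and Ziegler \cite{tz}; see
\cite{hhl} for the standard facts below. Let $\bT=\mathbb R/\mathbb Z$ and
$e(\theta)=\exp(2\pi i\theta)$. For $P\colon V\to\bT$, let
$\partial_yP(x)=P(x+y)-P(x)$. For a tuple $h$, let $\partial_h^S$ be the
composition of the $\partial_{h_i}$ with $i\in S$, so that
\begin{equation}\label{taylor}
P(x+h_S)=\sum_{S'\sse S}\partial_h^{S'}P(x).
\end{equation}
We call $P$ a \emph{polynomial of degree at most $j$} if all its
$(j+1)$-fold derivatives vanish; constants have degree $0$. For $j\geq 1$,
the $j$-fold derivative $\D^jP(h_1,\dotsc,h_j)$ is then independent of the
base point, and is a symmetric multilinear form with values in
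$\tfrac12\mathbb Z/\mathbb Z\cong\bF_2$. Hence $2P$ has degree at most
$j-1$.

All our $\bT$-valued polynomials have degree at most three. Thus each takes
at most eight values, and $8P=0$ if $P$ has a zero. A polynomial on an
affine subspace extends to $V$ with the same degree, by composition with an
affine projection. An affine subspace of codimension $\ell$ is the zero set
of $\ell$ polynomials of degree one. If $\cA$ is a finite group of
polynomials with common zero set $Z$, then
\begin{equation}\label{ind}
1_Z=\E_{P\in\cA}\,e(P).
\end{equation}

Let $\Delta_yf(x)=f(x+y)\overline{f(x)}$, and for $h\in V^s$ let
$\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$. The \emph{Gowers norms} are
given by $\|f\|_{U^s}^{2^s}=\E_{x,h}\Delta_hf(x)$. They satisfy
$|\E f|=\|f\|_{U^1}\le\|f\|_{U^2}\le\dotsb$, and $\|f\|_{U^s}$ is unchanged
by translation, by conjugation, and by multiplication by $e(P)$ when
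$\deg P<s$. If $b_1,\dotsc,b_s$ are bounded functions of $h\in V^s$ and
$b_i$ does not depend on $h_i$, then $s$ applications of the Cauchy-Schwarz
inequality give
\begin{equation}\label{box}
\Big|\E_hf(h_{[s]})\prod_ib_i(h)\Big|\le\|f\|_{U^s}.
\end{equation}
Also, if $b$ is bounded, then
\begin{equation}\label{avg}
\E_y\|f\cdot b(\cdot+y)\|_{U^s}\le\|f\|_{U^{s+1}}.
\end{equation}
Indeed, the mean of the $2^s$-th power of the norm on the left is
$\E_h(\E\Delta_hf)(\E\Delta_hb)\le(\E_h|\E\Delta_hf|^2)^{1/2}
=\|f\|_{U^{s+1}}^{2^s}$.

We quote three results. The first is the inverse theorem for the Gowers
norms. The case $j=1$ is elementary, the case $j=2$ is in \cite{ggmt}, and
the case $j=3$ is due to Mili\'cevi\'c \cite[Theorem 1]{mil}. Green and
Peluse \cite{gp} have since obtained polynomial bounds for $j=3$.

\begin{theorem}\label{inverse}
Let $j\in[3]$. If $u$ is a bounded function on a space and
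$\|u\|_{U^{j+1}}\ge2^{-L}$, then $|\E\,u\,e(-R)|\ge2^{-\poly(L)}$ for some
polynomial $R$ of degree at most $j$.
\end{theorem}

\begin{theorem}\label{rank}
Let $j\in\{2,3\}$, and let $P$ have degree at most $j$. If
$\|e(P)\|_{U^j}\ge2^{-L}$, then $\D^jP$ vanishes on $H^j$ for some subspace
$H$ of codimension $O(L)$. In particular, $P$ has degree at most $j-1$ on
each coset of $H$.
\end{theorem}

Here the hypothesis gives $\E\,e(\D^jP)\ge2^{-8L}$. It follows that $\D^jP$
is a sum of $O(L)$ terms, each having a linear form in one of the variables
as a factor, and we take $H$ to be the common kernel of these forms. For
$j=2$ this is linear algebra. For $j=3$ it is the linear bound on slice
rank in terms of analytic rank; see \cite[Theorem 1.2]{lam}.

For nonempty $A\sse V$, let $\mu_A=\frac{|V|}{|A|}1_A$, and write
$f*g(x)=\E_yf(y)g(x+y)$. The last result is the density increment of Kelley
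and Meka, in the form due to Bloom and Sisask \cite{bs} that is stated in
\cite[Lemma 3.1]{hp}.

\begin{theorem}\label{km}
Let $A,B\sse V$ have density at least $2^{-L}$. If
$|\E_{x\in B}\,\mu_A*\mu_A(x)-1|>\tfrac12$, then there is an affine
subspace of codimension $O(L^6)$ in which the density of $A$ is at least
$1+2^{-7}$ times its density in $V$.
\end{theorem}

\section{Spread Sets}\label{secspread}

In this section we deduce from Theorem~\ref{km} a comparison between two
arbitrary nonnegative functions. A set of density $\alpha>0$ in an affine
space is \emph{$(\kappa,\epsilon)$-spread} there if its density in each
affine subspace of codimension at most $\kappa$ is less than
$(1+\epsilon)\alpha$. The next lemma is essentially in \cite{km}.

\begin{lemma}\label{flat}
Let $p\ge4$ be even. There exists $\kappa=\poly(M,p)$ such that, if
$A,B\sse V$ are $(\kappa,2^{-7})$-spread and have density at least
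$2^{-M}$, then $\tfrac15\le\mu_A*\mu_B\le\tfrac95$ outside a set of density
at most $(3/4)^p$.
\end{lemma}
\begin{proof}
Let $a=\mu_A-1$ and $b=\mu_B-1$, so $a*a=\mu_A*\mu_A-1$ and
$a*b=\mu_A*\mu_B-1$. By Theorem~\ref{km}, the sets $\{a*a>\tfrac12\}$ and
$\{a*a<-\tfrac12\}$ each have density at most $2^{-(M+1)p-1}$. Since
$|a*a|\le2^M$, we have $\E(a*a)^p\le2^{1-p}\le(3/5)^p$, and the same holds
for $b$. By the Cauchy-Schwarz inequality,
\begin{align*}
\E(a*b)^p&=\E_{z\in V^p}\Big(\E_x\prod_ia(z_i+x)\Big)
  \Big(\E_y\prod_ib(z_i+y)\Big)\\
&\le\big(\E(a*a)^p\,\E(b*b)^p\big)^{1/2}\le(3/5)^p.
\end{align*}
The lemma follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{sum}
Let $f,g,b,w\colon V\to[0,1]$. If
\[\E_{x,h}(f-9g)(x)\,b(x+h)\,w(h)\ge2^{-L},\]
then $f-g$ has mean at least $2^{-L-3}$ on some affine subspace of
codimension at most $\poly(L)$.
\end{lemma}
\begin{proof}
The average is linear in each of $b$ and $w$, so we may assume that $b=1_A$
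and $w=1_B$. Both sets have density at least $2^{-L}$. Let
$\sigma=2^{-L-4}$ and $M=L+2(L+4)^2$. Choose an even $p=O(M)$ with
$(2^M+9)(3/4)^p\le2^{-L-2}$, and let $\kappa$ be given by Lemma~\ref{flat}.

A \emph{box over} a subspace $H$ is a nonempty product $A'\times B'$ in
which each factor lies in a coset of $H$. Its \emph{densities} are those of
$A'$ and $B'$ in these cosets. It is \emph{good} if both factors are
$(\kappa,2^{-7})$-spread in their cosets.

\begin{claim}\label{round}
Let $A'\times B'$ be a box over $H$ with densities
$\alpha,\beta\ge2^{-M}$. After discarding at most a proportion $3\sigma$ of
it, we can partition the rest into boxes with densities at least
$\sigma^2\alpha$ and $\sigma^2\beta$, over subspaces of codimension at most
$\poly(L)$ in $H$, so that those that are not good cover at most a fifth of
$A'\times B'$.
\end{claim}
\begin{subproof}
Let $\epsilon=2^{-10}$. Given $\kappa'$ and a set of density at least
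$\sigma2^{-M}$ in an affine space, repeated density increments produce an
affine subspace of codimension at most $CM\kappa'$ in which the set is
$(\kappa',\epsilon)$-spread and at least as dense as before. Here $C$ is
absolute. Call the part of the set in this subspace a
\emph{$\kappa'$-piece}.

Remove $(CM+1)\kappa$-pieces $A_1,A_2,\dotsc$ from $A'$ until the remainder
has density less than $\sigma\alpha$. Say that $A_i$ is spread in a coset
of $H_i$, with density $\alpha_i\ge\sigma\alpha$. For each $i$ and each
coset of $H_i$, remove $\kappa$-pieces $B_{ij}$ from the part of $B'$ in
that coset until the remainder has density less than $\sigma\beta$ there.
Say that $B_{ij}$ is spread in a coset of $H_{ij}$. The disjoint sets
$A_i\times B_{ij}$ cover all but a proportion $2\sigma$ of $A'\times B'$.

Split $A_i\times B_{ij}$ into boxes by cutting $A_i$ along the cosets of
$H_{ij}$. The densities of the parts of $A_i$ have mean $\alpha_i$ and are
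less than $(1+\epsilon)\alpha_i$. So at most a fifth of them are less than
$(1-4\epsilon)\alpha_i$, and those parts contain at most a fifth of $A_i$.
Every other part gives a good box, because $H_{ij}$ has codimension at most
$CM\kappa$ in $H_i$ and $(1+\epsilon)/(1-4\epsilon)<1+2^{-7}$. Finally,
discard the parts of density less than $\sigma\alpha_i$, which contain at
most a proportion $\sigma$ of $A_i$.
\end{subproof}

Starting with $A\times B$, apply \ref{round} to every box that is not good,
for $L+4$ rounds. All densities remain at least $2^{-M}$, and the good
boxes cover all but a proportion
$\tfrac{15}4\sigma+5^{-L-4}<2^{-L-1}$ of $A\times B$. Since $f-9g\le1$,
there is a good box $A'\times B'$, over a subspace $H$ of codimension at
most $\poly(L)$, on which the function $(y,h)\mapsto(f-9g)(y+h)$ has mean
at least $2^{-L-1}$.

Let $Z$ be the coset of $H$ containing $A'+B'$. This mean equals
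$\E_Z(f-9g)\rho$, where $\rho\le2^M$ is the density of $y+h$ relative to
the uniform distribution on $Z$. By Lemma~\ref{flat}, applied to translates
of $A'$ and $B'$ in $H$,
\[2^{-L-1}\le\tfrac95\,\E_Z(f-g)+(2^M+9)(3/4)^p.\]
The choice of $p$ gives the result.
\end{proof}

\section{Cells}

It will be important to count linear and nonlinear equations separately.

\begin{definition}
For $j\in\{2,3\}$, a \emph{$(j,r,L)$-cell} is the intersection of an affine
subspace of codimension at most $L$ with the zero set of at most $r$
polynomials of degree at most $j$. A $(1,r,L)$-cell is the zero set of at
most $r$ polynomials of degree at most one, and the only $(0,r,L)$-cell is
the whole space.

A real function $f$ on a space is \emph{$(j,r,L)$-positive} if
$\E f1_Z\ge2^{-L}$ for some $(j,r,L)$-cell $Z$. It is
\emph{$(j,L)$-positive} if it is $(j,L,L)$-positive.
\end{definition}

Suppose that a function is positive on many spaces in some family, with a
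different cell in each. The next lemma replaces the top-degree equations of
these cells by equations that are common to the family. We will apply it to
two different families.

\begin{lemma}\label{descent}
Let $j\in[3]$ and $r\le L\le M$. Let $\psi$ be a random map from a space
$G$ to a finite set $X$, and let $F\colon X\to[-1,1]$. Let $\cR$ be a set
of functions $R\colon X\to\bT$, each taking at most $64$ values, such that
$R\circ\psi$ always has degree at most $j$. Assume the following.
\begin{itemize}
\item[$(*)$] Whenever $\Omega$ is an event of probability at least
$2^{-5L}$, and $P_\psi$ is a polynomial of degree at most $j$ with
$|\E(F\circ\psi)e(P_\psi)|\ge2^{-5L}$ for each $\psi\in\Omega$, there
exists $R\in\cR$ such that, with probability at least $2^{-M}$, we have
$\psi\in\Omega$ and $|\E\,e(P_\psi-R\circ\psi)|\ge2^{-M}$.
\end{itemize}
If $F\circ\psi$ is $(j,r,L)$-positive with probability at least $2^{-L}$,
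then there is a common level set $\Gamma$ of at most $3r$ members of $\cR$
such that $(F1_\Gamma)\circ\psi$ is $(j-1,r',L')$-positive with probability
at least $2^{-L'}$. Here $L'=\poly(M)$, while $r'=3r$ if $j=3$ and $r'=L'$
otherwise.
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the event that $F\circ\psi$ is $(j,r,L)$-positive.

\begin{claim}
For each $\psi\in\Omega_0$, there are polynomials
$P_{\psi,1},\dotsc,P_{\psi,3r}$ of degree at most $j$, and an affine
subspace $U$ of codimension at most $L$, with $U=G$ if $j=1$, such that
$|\E(F\circ\psi)e(P_{\psi,i})|\ge2^{-L-1}$ for all $i$, and the zero set
$Z_\psi$ of these polynomials in $U$ satisfies
$\E(F\circ\psi)1_{Z_\psi}\ge2^{-L-1}$.
\end{claim}
\begin{subproof}
Let $f=F\circ\psi$. Take a cell witnessing that $f$ is positive, and let
$U$ be its affine subspace, where $U=G$ if $j=1$. The cell is nonempty, so
its polynomials generate a group $\cA$ of order at most $8^r$. Call
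$P\in\cA$ \emph{heavy} if $|\E f1_Ue(P)|\ge2^{-L-1}$. By (\ref{ind}) there
is a heavy element. Let $\cA'$ be the group generated by the heavy
elements, and $Z_\psi$ its zero set in $U$. Then (\ref{ind}) gives
\[2^{-L}\le\tfrac{|\cA'|}{|\cA|}\,\E f1_{Z_\psi}+2^{-L-1},\]
so $\E f1_{Z_\psi}\ge2^{-L-1}$. Choose $3r$ heavy generators for $\cA'$,
allowing repetitions. The function $1_U$ is an average of functions
$e(\lambda)$, where $\lambda$ has degree at most one and vanishes on $U$.
So each generator $P$ satisfies $|\E fe(P+\lambda)|\ge2^{-L-1}$ for some
such $\lambda$, and we replace $P$ by $P+\lambda$.
\end{subproof}

Fix $i$. By applying $(*)$ repeatedly to the polynomials $P_{\psi,i}$, we
cover $\Omega_0$, apart from an event of probability less than $2^{-5L}$,
by at most $2^M$ disjoint events, on each of which a single member of $\cR$
satisfies the conclusion of $(*)$. Do this for every $i$. Since
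$3r2^{-5L}\le2^{-L-1}$, there exist $R_1,\dotsc,R_{3r}\in\cR$ and an event
$\Omega_1\sse\Omega_0$ of probability at least $2^{-L-1-3rM}$ on which all
the polynomials $P'_{\psi,i}=P_{\psi,i}-R_i\circ\psi$ satisfy
$|\E\,e(P'_{\psi,i})|\ge2^{-M}$.

Let $\psi\in\Omega_1$. If $j=1$, then each $P'_{\psi,i}$ is constant, and
we set $G_\psi=G$. Otherwise Theorem~\ref{rank} gives a subspace $G_\psi$
of codimension $O(rM)$ on whose cosets every $P'_{\psi,i}$ has degree at
most $j-1$. Partition $Z_\psi$ according to the coset of $G_\psi$ and the
values of the $R_i\circ\psi$. There are $2^{O(rM)}$ parts, so some part
$Z'_\psi$ satisfies $\E(F\circ\psi)1_{Z'_\psi}\ge2^{-\poly(M)}$. At the
cost of a factor $64^{3r}$ in the probability of $\Omega_1$, we may assume
that the values $a_i$ of the $R_i\circ\psi$ on this part do not depend on
$\psi$. Let $\Gamma$ be the set on which $R_i=a_i$ for all $i$. Then
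\[Z'_\psi=\psi^{-1}(\Gamma)\cap
\{x\in U'\colon P'_{\psi,i}(x)+a_i=0\text{ for all }i\},\]
where $U'$ is the intersection of $U$ with a coset of $G_\psi$. The second
set on the right is a $(j-1,r',L')$-cell. (If $j=1$, it is nonempty and is
defined by constant functions on $G$, so it equals $G$.)
\end{proof}

\section{Sparse Cells}\label{secsparse}

We now extend Lemma~\ref{sum} from triangles to larger geometries. The
following lemma is the inductive step.

\begin{lemma}\label{shift}
Let $j\in\{0,1,2\}$ and $f,g,b\colon V\to[0,1]$. If
$(f-9g)\cdot b(\cdot+h)$ is $(j,L)$-positive for at least a proportion
$2^{-L}$ of all $h\in V$, then $f-g$ is $(j+1,\poly(L))$-positive.
\end{lemma}
\begin{proof}
If $j=0$, apply Lemma~\ref{sum}, with $w$ the indicator of the set of such
$h$. Suppose that $j\ge1$ and that the lemma holds for $j-1$. Let
$\phi=(f-9g)/9$, and increase $L$ by $4$ to allow for the scaling.

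We apply Lemma~\ref{descent} with $r=L$, with $X=V^2$ and
$F(x,y)=\phi(x)b(y)$, and with $\psi(x)=(x,x+h)$ for a uniformly random
$h\in V$. Let $\cR$ consist of the functions $R(x)-R(y)+Q(y)$ with
$\deg R\le j+1$ and $\deg Q\le j$. Each takes at most $64$ values, and its
composition with $\psi$ has degree at most $j$.

\begin{claim}
Condition $(*)$ holds with $M=\poly(L)$.
\end{claim}
\begin{subproof}
Let $\Omega\sse V$ and the $P_h$ be as in $(*)$, and set $P_h=0$ for
$h\notin\Omega$. We can choose a bounded function $\theta$ supported on
$\Omega$ so that
\[u(x)=\E_h\,\theta(h)\,b(x+h)\,e(P_h(x))\]
satisfies $\E\,\phi u\ge2^{-10L}$. Using (\ref{avg}), we have
\begin{align*}
2^{-20L}\le\E|u|^2&\le\E_h\big|\E_x\overline{u(x)}\,b(x+h)\,e(P_h(x))\big|\\
&\le\E_h\|\overline u\cdot b(\cdot+h)\|_{U^{j+1}}\le\|u\|_{U^{j+2}}.
\end{align*}
By Theorem~\ref{inverse}, there is a polynomial $R$ of degree at most $j+1$
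for which $\gamma=|\E\,u\,e(-R)|\ge2^{-\poly(L)}$. The polynomial
$Q_h(y)=P_h(y+h)-\partial_hR(y)$ has degree at most $j$, and substituting
$y=x+h$ gives
\[\gamma=\big|\E_y\,b(y)\,e(-R(y))\,\E_h\,\theta(h)\,e(Q_h(y))\big|.\]
By the Cauchy-Schwarz inequality,
$\gamma^2\le\E_{h,h'}1_\Omega(h)\,|\E\,e(Q_h-Q_{h'})|$. So we can fix
$Q=Q_{h'}$ such that, for at least a proportion $\gamma^2/2$ of all $h$, we
have $h\in\Omega$ and $|\E\,e(Q_h-Q)|\ge\gamma^2/2$. The claim follows,
since
\[(Q_h-Q)(x+h)=P_h(x)-\big(R(x)-R(x+h)+Q(x+h)\big).\qedhere\]
\end{subproof}

The set $\Gamma$ given by Lemma~\ref{descent} is a disjoint union of at
most $8^{3L}$ products $\Gamma_1\times\Gamma_2$, where $\Gamma_1$ is a
level set of at most $3L$ polynomials of degree at most $j+1$. By
averaging, there is one such product for which
\[(f1_{\Gamma_1}-9g1_{\Gamma_1})\cdot(b1_{\Gamma_2})(\cdot+h)\]
is $(j-1,\poly(L))$-positive for at least a proportion $2^{-\poly(L)}$ of
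all $h$. By induction, $(f-g)1_{\Gamma_1}$ is $(j,\poly(L))$-positive.
Intersecting the resulting cell with $\Gamma_1$ proves the lemma.
\end{proof}

An \emph{average of order $d$} is a functional of the form
\[\Lambda(f)=\E_{x\in V,\,h\in V^d}\;f(x)\,w(h)
\prod_{\es\ne S\sse[d]}b_S(x+h_S),\]
where $w$ and the $b_S$ take values in $[0,1]$.

\begin{theorem}\label{compare}
Let $\Lambda$ be an average of order $d\in[3]$, and let
$f,g\colon V\to[0,1]$. If $\Lambda(f-9^dg)\ge2^{-L}$, then $f-g$ is
$(d,\poly(L))$-positive.
\end{theorem}
\begin{proof}
The case $d=1$ follows from Lemma~\ref{sum}. Let $d>1$, and write
$b^y=b_{\{d\}}(\cdot+y)$. Fixing $h_d=y$, and merging the factors for $S$
and $S\cup\{d\}$ for each nonempty $S\sse[d-1]$, gives
$\Lambda(\phi)=\E_y\Lambda_y(\phi\,b^y)$ for all $\phi$, where each
$\Lambda_y$ is an average of order $d-1$. Hence
$\Lambda_y((f-9^dg)b^y)\ge2^{-L-1}$ for at least a proportion $2^{-L-1}$ of
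all $y$. For each such $y$, induction applied to $\tfrac19fb^y$ and $gb^y$
shows that $(f-9g)b^y$ is $(d-1,\poly(L))$-positive. Now apply
Lemma~\ref{shift}.
\end{proof}

\begin{corollary}\label{local}
There exists $r=\poly(T)$ such that, if $\dim V\ge r$ and the sets
$A_v\sse V$ have no transversal, then $2^{-T}-1_{A_v}$ is $(3,r)$-positive
for some $v$.
\end{corollary}
\begin{proof}
List the nonzero vectors of $\bF_2^4$ as $v_1,\dotsc,v_{15}$. Let $p_i$ be
the probability that a uniformly random linear map $\xi\colon\bF_2^4\to V$
satisfies $\xi(v_l)\in A_{v_l}$ for all $l\le i$. Let $\rho=2^{-T-11}$. We
have $p_0=1$, and since there is no transversal,
$p_{15}\le2^{4-\dim V}<\rho^{15}$. Let $i$ be least such that
$p_i<\rho p_{i-1}$, so $p_{i-1}\ge\rho^{14}$.

Extending $v_i$ to a basis of $\bF_2^4$ shows that
\[\Lambda(f)=\E_\xi\,f(\xi(v_i))\prod_{l<i}1_{A_{v_l}}(\xi(v_l))\]
is an average of order three. Moreover,
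\[\Lambda(2^{-T}-9^3\cdot 1_{A_{v_i}})=2^{-T}p_{i-1}-9^3p_i
\ge2^{-T-1}\rho^{14},\]
so Theorem~\ref{compare} applies.
\end{proof}

\section{Regular Systems}\label{secreg}

We will need Corollary~\ref{local} inside the zero set of earlier
equations. It can be applied to a random subspace of that zero set, and
this section shows how to lift the resulting cell.

\begin{definition}
A \emph{$(K,m)$-system} on a space $H$ is a group $\cQ$ of at most $2^K$
polynomials of degree at most three, all vanishing at $0$, such that
\[\|e(P)\|_{U^{\deg P}}\le2^{-Km^3-m}\]
for every nonzero $P\in\cQ$.
\end{definition}

The inequality is automatic when $\deg P=1$. An \emph{$l$-type} is a family
$\tau$ of homomorphisms $\tau_S\colon\cQ\to\bT$, indexed by the nonempty
sets $S\sse[l]$, such that $\tau_S$ vanishes on the polynomials of degree
less than $|S|$. Only the sets with $|S|\le3$ matter, so there are at most
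$2^{Kl^3}$ such types. The \emph{type of} $h\in H^l$ is given by
$\tau_S(P)=\partial_h^SP(0)$. By (\ref{taylor}), it determines, and is
determined by, the values $P(h_S)$ for $P\in\cQ$ and $S\sse[l]$. In
particular, $h$ has type zero exactly when its span lies in the zero set of
$\cQ$.

\begin{lemma}\label{equi}
Let $\cQ$ be a $(K,m)$-system on $H$, let $\tau$ be an $l$-type with
$l\le m$, and let $h\in H^l$ be uniformly random. Then $h$ has type $\tau$
with probability at least $2^{-Kl^3-1}$.

Moreover, let $\cS$ be a nonempty family of subsets of $[l]$ that is closed
under taking subsets. Let $F(h)$ be a product of bounded functions, each
depending only on $(h_i)_{i\in S}$ for some $S\in\cS$. Then the expectation
of $F$ given that $h$ has type $\tau$ is within $2^{2-m}$ of its
expectation given that the type of $h$ agrees with $\tau$ on $\cS$.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be the indicators of the two conditions. Let $\nu$ be the
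number of $l$-types, and $\nu'$ the number of their restrictions to $\cS$.
We have
\[I(h)=\E_{(P_S)}\,e\Big(\sum_{S\neq\es}
\big(\partial_h^SP_S(0)-\tau_S(P_S)\big)\Big),\]
where the $P_S$ range independently over $\cQ$. The choices with
$\deg P_S<|S|$ for all $S\notin\cS$ contribute exactly $(\nu'/\nu)I'(h)$.

For any other choice, take a maximal $S\notin\cS$ with $\deg P_S\ge|S|$,
and fix the $h_i$ with $i\notin S$. The corresponding term of $FI$ is
$e(P_S(h_S))$ times a product of bounded functions, each independent of
some $h_i$ with $i\in S$. By (\ref{box}), its mean has modulus at most
$\|e(P_S)\|_{U^{|S|}}\le2^{-m}/\nu$. Therefore
\[|\nu\,\E FI-\nu'\,\E FI'|\le2^{-m}.\]
Taking $\cS=\{\es\}$ and $F=1$ gives $\nu\,\E I\ge\tfrac12$, which is the
first assertion. Using the inequality for both $F$ and $1$ now gives
\[\Big|\frac{\E FI}{\E I}-\frac{\E FI'}{\E I'}\Big|
\le\frac{2^{1-m}}{\nu\,\E I}\le2^{2-m}.\qedhere\]
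\end{proof}

For the rest of this section, $\cQ$ is a $(K,m)$-system on $H$ with
$m\ge5$, its zero set is $Y$, and $\psi\colon\bF_2^m\to H$ is uniformly
random among the linear maps whose image lies in $Y$.

\begin{lemma}\label{restrict}
Let $u$ be a bounded function on $H$ that is supported on $Y$. Then
\begin{enumerate}[(i)]
\item $\E_\psi\E_z\,u(\psi(z))=\E_Yu+O(2^{-m})$, and
\item $\E_\psi\|u\circ\psi\|_{U^s}^{2^s}\le2^{O(K)}(\|u\|_{U^s}+2^{-m})$
for each $s\in[4]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $l\le5$, a random $l$-tuple in $\bF_2^m$ is linearly independent with
probability $1-O(2^{-m})$. The image under $\psi$ of an independent
$l$-tuple is distributed as the first $l$ entries of a random $m$-tuple of
type zero. By Lemma~\ref{equi}, with $\cS$ the family of subsets of $[l]$,
we may replace this by a random $l$-tuple of type zero, with error
$O(2^{-m})$. Taking $l=1$ proves (i).

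For (ii) take $l=s+1$. A random $l$-tuple has type zero with probability
$2^{-O(K)}$, and $u$ is supported on $Y$, so it suffices to show that
\[\Big|\E_{x\in H,\,h\in H^s}\,\Delta_hu(x)\prod_{\es\ne S\sse[s]}
\E_{P\in\cQ}\,e(\partial_h^SP(0))\Big|\le\|u\|_{U^s}+2^{-m}.\]
Each factor with $S\ne[s]$ is independent of some $h_i$. Expand the factor
with $S=[s]$, and consider the term given by $P$. If $\deg P\le s$, then
$\partial_h^{[s]}P(0)=\partial_h^{[s]}P(x)=0$ whenever
$\Delta_hu(x)\ne0$. Applying (\ref{box}) for each $x$ then bounds the term
by $\|u\|_{U^s}$. If $\deg P>s$, then (\ref{box}) and (\ref{avg}) bound it
by
\[\E_x\|e(P)\,u(\cdot+x)\|_{U^s}\le\|e(P)\|_{U^{s+1}}\le2^{-m}.\qedhere\]
\end{proof}

The point of the next theorem is that the number $12r$ does not depend
on~$K$.

\begin{theorem}\label{lift}
There exists $L_0=\poly(K,r)$ such that the following holds if $m\ge L_0$.
Let $F\colon H\to[-1,1]$ be supported on $Y$. If $F\circ\psi$ is
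$(3,r)$-positive with probability at least $2^{-r}$, then $F$ is
$(3,12r,L_0)$-positive.
\end{theorem}
\begin{proof}
We first check the hypothesis of Lemma~\ref{descent}.

\begin{claim}
Let $j\in[3]$, and let $\cR$ consist of all polynomials of degree at most
$j$ on $H$. There exists $M=\poly(K,L)$ such that, if $m\ge M$, then $(*)$
holds for every $F'\colon H\to[-1,1]$.
\end{claim}
\begin{subproof}
Let $\Omega$ and the $P_\psi$ be as in $(*)$, with $P_\psi=0$ outside
$\Omega$. Let $z\in\bF_2^m$ be uniform and independent of $\psi$. Choose a
bounded function $\theta$ supported on $\Omega$ so that
$\E_{\psi,z}\,\theta(\psi)F'(\psi(z))e(P_\psi(z))\ge2^{-10L}$. Define
\[u(y)=\E\big[\theta(\psi)\,e(P_\psi(z))\mid\psi(z)=y\big],\]
where $u(y)=0$ if the condition is impossible. Then $u$ is bounded and
supported on $Y$, and $\E_{\psi,z}(F'u)(\psi(z))\ge2^{-10L}$. Thus
\begin{align*}
2^{-20L}\le\E_{\psi,z}|u(\psi(z))|^2
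&=\E_{\psi,z}\,\theta(\psi)\,\overline{u(\psi(z))}\,e(P_\psi(z))\\
&\le\E_\psi\|u\circ\psi\|_{U^{j+1}}.
\end{align*}
As $m\geq M$, Lemma~\ref{restrict}(ii) gives
$\|u\|_{U^{j+1}}\ge2^{-O(K+L)}$. By Theorem~\ref{inverse}, some $R\in\cR$
satisfies
\[|\E_Y\,u\,e(-R)|\ge|\E_H\,u\,e(-R)|\ge\gamma=2^{-\poly(K,L)}.\]
We may take $M$ large compared with $\log(1/\gamma)$, so that
Lemma~\ref{restrict}(i) gives
\[\gamma/2\le\big|\E_{\psi,z}\,u(\psi(z))\,e(-R(\psi(z)))\big|
=\big|\E_\psi\,\theta(\psi)\,\E\,e(P_\psi-R\circ\psi)\big|.\]
Hence, with probability at least $\gamma/4$, we have $\psi\in\Omega$ and
$|\E\,e(P_\psi-R\circ\psi)|\ge\gamma/4$.
\end{subproof}

Apply Lemma~\ref{descent} with $j=3,2,1$ in turn. The parameters that arise
are at most $\poly(K,r)$ and do not depend on $m$, so we can choose $L_0$
to exceed them all. The three level sets are defined, respectively, by at
most $3r$ equations of degree at most three, at most $9r$ of degree at most
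two, and at most $\poly(K,r)$ of degree at most one. Their intersection
$\Gamma$ is therefore a $(3,12r,L)$-cell, where $L=\poly(K,r)$, and
$(F1_\Gamma)\circ\psi$ has mean at least $2^{-L}$ with probability at least
$2^{-L}$.

Let $\mu=\E_YF1_\Gamma$. The function $\tfrac12(F1_\Gamma-\mu1_Y)$ has mean
zero, so Lemma~\ref{restrict}(ii) with $s=1$ gives
\[\E_\psi\big|\E\,(F1_\Gamma)\circ\psi-\mu\big|^2\le2^{O(K)-m}<2^{-3L-2}\]
for suitable $L_0$. This forces $\mu\ge2^{-L-1}$. By Lemma~\ref{equi}, the
set $Y$ has density at least $2^{-K-1}$, so $\E_HF1_\Gamma\ge2^{-L-K-2}$,
as required.
\end{proof}

\section{Erd\H{o}s-Hajnal}\label{seceh}

We now build the flag that proves Theorem~\ref{maintrans}. Fix $t$, and
sets $A_v\sse V$ with no transversal. Adding $0$ to the sets creates no
transversal, so we assume that $0\in A_v$ for all $v$. Let $N=15t$ and
$T=N+2$, and let $r\ge5$ be given by Corollary~\ref{local}. Let
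$K=36rN(N^2+1)^2$, let $L_0$ be given by Theorem~\ref{lift}, and let
$m=L_0+r+N+T+4$. All these numbers are at most $\poly(t)$.

For a set $\cL$ of polynomials on $V$ of degree at most three and a set
$B\sse V$, let $\cP(\cL,B)$ be the group generated by the functions
$P(b+\cdot)-P(b)$, where $P\in\cL$ and $b$ is in the span of $B$. This
group is itself closed under $P\mapsto P(b+\cdot)-P(b)$ for such $b$. By
(\ref{taylor}), each member is, up to a constant, an integer combination of
derivatives of members of $\cL$ along at most two vectors in $B$. So the
group has order at most $8^{|\cL|(|B|+1)^2}$, which is at most $2^K$ if
$|\cL|\le12rN$ and $|B|\le N^2$.

Given $\cP=\cP(\cL,B)$ and a subspace $H$, say that $x,x'\in V^j$ lie in
the same \emph{$(\cP,H)$-class} if $x+x'\in H^j$ and $P(x_S)=P(x'_S)$ for
all $P\in\cP$ and $S\sse[j]$.

\begin{definition}
For $0\le j\le N$, a \emph{$j$-frame} consists of sets $\cL$ and $B$ as
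above with $|\cL|\le12rj$ and $|B|\le j^2$, a subspace $H$ of $V$, a
nonempty union $\cX\sse V^j$ of $(\cP(\cL,B),H)$-classes, and nonzero
vectors $v_1,\dotsc,v_j\in\bF_2^4$, such that the function
\[\beta(x)=\big|\{S\sse[j]\colon S\ne\es,\ x_S\in A_{v_{\min S}}\}\big|\]
has mean at most $3(2^j-1)2^{-T}$ on $\cX$.
\end{definition}

In the next two lemmas we are given a $j$-frame with $j<N$. We write
$\cP=\cP(\cL,B)$, and $\cP_a=\cP(\cL,B\cup\{a_1,\dotsc,a_j\})$ for
$a\in V^j$. The first lemma obtains regularity using only linear equations.

\begin{lemma}\label{regularize}
There exist a subspace $H'$ of codimension at most $\poly(t)$ in $H$, a
tuple $a\in V^j$, and a $(\cP,H')$-class $\cX'\sse a+(H')^j$, such that the
mean of $\beta$ on $\cX'$ is at most its mean on $\cX$, and the restriction
of $\cP_a$ to $H'$ is a $(K,m)$-system.
\end{lemma}
\begin{proof}
Let $\Theta$ be the group of families $\theta=(P_S)$ of members of $\cP$,
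indexed by the sets $S\sse[j]$ with $|S|\le2$. Then $|\Theta|\le2^{K'}$,
where $K'=K(N+1)^2$. By (\ref{taylor}), every member of $\cP_a$ has the
form
\[Q_{\theta,a}=\sum_{|S|\le2}\big(\partial_a^SP_S-\partial_a^SP_S(0)\big)\]
for some $\theta\in\Theta$. Let $\eta=2^{-Km^3-m}$ and
$\eta'=2^{-K'-1}\eta$.

We start with $H'=H$ and a class $\cX'\sse\cX$ on which the mean of $\beta$
is least. Whenever we shrink $H'$, the class $\cX'$ splits into new
classes, and we replace it by one of these on which the mean is least. Let
$W$ denote the coset of $(H')^j$ containing $\cX'$.

If $P_\es$ has degree at most two on $H'$, then so does $Q_{\theta,a}$, and
the bilinear form of the latter on $H'$ is
\begin{equation}\label{form}
\D^2(P_\es|H')+\sum_{i=1}^j\D^3P_{\{i\}}(a_i,\cdot,\cdot).
\end{equation}
Call $\theta$ \emph{rigid} if $P_S$ has degree at most two on $H'$ whenever
$|S|\le1$. In that case (\ref{form}) is the same form $M_\theta$ for all
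$a\in W$. Perform the following operations for as long as possible.
\begin{enumerate}[(i)]
\item If some $P\in\cP$ has degree three on $H'$ and
$\|e(P|H')\|_{U^3}>\eta'$, shrink $H'$ so that $\D^3P$ vanishes on it.
\item If some rigid $\theta$ has $M_\theta\ne0$ and
$\E\,e(M_\theta)>\eta^4$, shrink $H'$ so that $M_\theta$ vanishes on it.
\end{enumerate}
By Theorem~\ref{rank}, each operation costs at most $\poly(t)$ dimensions.
The polynomials of degree at most two on $H'$ form a subgroup of $\cP$, and
the rigid $\theta$ with $M_\theta=0$ form a subgroup of $\Theta$. Neither
subgroup ever loses an element, and each operation enlarges one of them. So
the process stops after at most $2K'$ operations.

Now choose $a\in W$ uniformly at random, and consider $Q=Q_{\theta,a}|H'$.
If $P_\es$ has degree three on $H'$, then so does $Q$, and
$\|e(Q)\|_{U^3}=\|e(P_\es|H')\|_{U^3}\le\eta$. If $\theta$ is rigid, then
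either $\deg Q\le1$, or $\deg Q=2$ and $\|e(Q)\|_{U^2}\le\eta$. In the
remaining case $\deg Q\le2$, and some $P_{\{i\}}$ has degree three on $H'$.
Averaging first over $a_i$ and using (\ref{form}), we get
\begin{align*}
\E_a\|e(Q)\|_{U^2}^4
&\le\E_{y,y'\in H'}\big|\E_{z\in H'}\,e(\D^3P_{\{i\}}(z,y,y'))\big|\\
&=\|e(P_{\{i\}}|H')\|_{U^3}^8\le(\eta')^8,
\end{align*}
where the equality holds because each inner mean is $0$ or $1$. Thus
$\|e(Q)\|_{U^2}>\eta$ with probability less than $2^{-K'}$. By the union
bound, some $a\in W$ works for every $\theta$. Since $|\cP_a|\le2^K$, the
lemma follows.
\end{proof}

\begin{lemma}\label{extend}
There exists $\ell=\poly(t)$ such that, if $\dim H\ge\ell$, then there is a
$(j+1)$-frame whose subspace has codimension at most $\ell$ in $H$.
\end{lemma}
\begin{proof}
Let $H'$, $a$ and $\cX'$ be given by Lemma~\ref{regularize}. By the choice
of $\ell$, we may assume that $\dim H'\ge Km^3+m+2$. Let $\cQ$ be the
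restriction of $\cP_a$ to $H'$, and let $Y\sse H'$ be its zero set.

\begin{claim}
There exist $v_{j+1}$ and a $(3,12r,L_0)$-cell $\Gamma$ of $H'$ such that
$Z=Y\cap\Gamma$ has density at least $2^{-L_0}$ in $H'$, and
$|A_{v_{j+1}}\cap Z|\le2^{-T}|Z|$.
\end{claim}
\begin{subproof}
Let $\psi\colon\bF_2^m\to H'$ be a uniformly random linear map with image
in $Y$. By Lemma~\ref{equi}, it fails to be injective with probability at
most $2^{m-\dim H'}2^{Km^3+1}\le\tfrac12$. When it is injective, the sets
$\psi^{-1}(A_v)$ have no transversal. So by Corollary~\ref{local} there
exists $v$ such that $(2^{-T}-1_{A_v})\circ\psi$ is $(3,r)$-positive with
probability at least $\tfrac1{30}\ge2^{-r}$. Let $v_{j+1}=v$, and apply
Theorem~\ref{lift} to $(2^{-T}-1_{A_v})1_Y$.
\end{subproof}

For $u\in(H')^j$, the type of $u$ with respect to $\cQ$ determines
$P(a_S+u_S)$ for all $P\in\cP$ and $S\sse[j]$. It therefore determines
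whether $a+u\in\cX'$. Hence there is a $j$-type $\tau$ for which the mean
$\beta_0$ of $\beta(a+u)$, over all $u$ of type $\tau$, is at most
$3(2^j-1)2^{-T}$. Extend $\tau$ to a $(j+1)$-type $\tau^+$ by setting
$\tau^+_S=0$ whenever $j+1\in S$, and let
\[\cX^+=\{(a+u,y)\colon (u,y)\in(H')^{j+1}\text{ has type }\tau^+
\text{ and }y\in Z\}.\]
Let $\cL^+$ be obtained from $\cL$ by adding extensions to $V$ of the at
most $12r$ polynomials of $\Gamma$. Let $B^+=B\cup\{a_1,\dotsc,a_j\}$, and
let $H^+$ be the subspace parallel to the affine subspace of $\Gamma$. We
show that these objects form a $(j+1)$-frame.

The group $\cP^+=\cP(\cL^+,B^+)$ contains $P(a_S+\cdot)-P(a_S)$ for all
$P\in\cP_a$ and $S\sse[j]$. So the $(\cP^+,H^+)$-class of $(a+u,y)$
determines whether $(u,y)\in(H')^{j+1}$, and if so, it determines the type
of $(u,y)$. It also determines whether $y\in Z$. Thus $\cX^+$ is a union of
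classes.

\begin{claim}\label{mean}
$\cX^+$ is nonempty, and $\E_{(x,y)\in\cX^+}\,\beta(x)\le\beta_0+2^{-T}$.
\end{claim}
\begin{subproof}
Let $\cS$ consist of $\{j+1\}$ and all subsets of $[j]$. Given that the
type of $(u,y)$ agrees with $\tau^+$ on $\cS$, the variables $u$ and $y$
are independent, with $u$ uniform of type $\tau$ and $y$ uniform in $Y$.
Let $\zeta=|Z|/|Y|\ge2^{-L_0}$ and $\epsilon=2^{2-m}\le\zeta/2$. Apply
Lemma~\ref{equi} to $1_Z(y)$ and to $2^{-N}\beta(a+u)1_Z(y)$. The first
application shows that at least a proportion $\zeta-\epsilon>0$ of the
tuples of type $\tau^+$ have $y\in Z$. The second then bounds the required
mean by
\[\frac{\beta_0\zeta+2^N\epsilon}{\zeta-\epsilon}
\le\beta_0+\frac{2^{N+2}\epsilon}{\zeta}\le\beta_0+2^{-T}.\qedhere\]
\end{subproof}

By (\ref{taylor}), the tuple $(u,y)$ has type $\tau^+$ if and only if $u$
has type $\tau$ and $Q(u_S+y)=Q(u_S)$ for all $Q\in\cQ$ and $S\sse[j]$.
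This condition is preserved when $y$ is added to one of the $u_i$, so
adding $y$ to $x_i$ permutes $\cX^+$. It follows that, for uniformly random
$(x,y)\in\cX^+$ and nonempty $S\sse[j]$, the vectors $x_S+y$ and $x_S$ have
the same distribution. Since $Z\sse Y$, the only other contribution to the
new function $\beta$, which comes from $S=\{j+1\}$, can be estimated as in
\ref{mean}. Indeed, applying Lemma~\ref{equi} to the indicator of
$y\in Z\cap A_{v_{j+1}}$ shows that $y\in A_{v_{j+1}}$ with probability at
most
\[\frac{2^{-T}\zeta+\epsilon}{\zeta-\epsilon}
\le2^{-T}+\frac{4\epsilon}{\zeta}.\]
As $\beta_0<1$, the same calculation as in \ref{mean} bounds the mean of
$\beta(x)$ by $\beta_0+2(2^N+1)\epsilon/\zeta$. The new function $\beta$
therefore has mean at most
\[2\beta_0+2^{-T}+(2^{N+2}+8)\frac{\epsilon}{\zeta}
\le2\beta_0+3\cdot2^{-T}\le3(2^{j+1}-1)2^{-T}\]
on $\cX^+$, as required.
\end{proof}

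We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{maintrans}]
Choose $C$ so that $(2t)^C\ge N\ell$ for all $t$, and suppose that the sets
$A_v\sse V=\bF_2^n$ have no transversal. There is a $0$-frame with
$\cL=B=\es$ and $H=V$, so $N$ applications of Lemma~\ref{extend} give an
$N$-frame. The mean of $\beta$ in this frame is less than one. Thus there
exists $x\in V^N$ with $x_S\notin A_{v_{\min S}}$ for every nonempty
$S\sse[N]$. Since every $A_v$ contains $0$, the $x_i$ are linearly
independent. Some $v$ equals $v_i$ for $t$ indices $i$, and the
corresponding $x_i$ span a $t$-dimensional subspace with no nonzero vector
in $A_v$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $c_0$ arbitrarily to an $s$-colouring of $\PG(3,2)$. Let $c$ be a
$c_0$-free $s$-colouring of $\PG(n-1,2)$ with $n\ge1$, and let $A_v$ be the
set of points of colour $c_0(v)$. These sets have no transversal. Let
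$\delta=1/C$, where $C$ is given by Theorem~\ref{maintrans}. If
$n^\delta\ge2$, that theorem gives a homogeneous subspace of dimension
$\lfloor n^\delta/2\rfloor\ge n^\delta/4$. Otherwise a single point will
do, since $s\ge2$.
\end{proof}

\section{Lower Bounds}

We now prove Theorem~\ref{mainlower}, in a more concrete form. It is well
known that a random polynomial of low degree is not constant on any large
subspace (see \cite{ct}). We use many polynomials at once, which improves
the exponent by enough to handle the Fano plane and the ternary line.

\begin{theorem}
Let $q$ be a prime power, let $k\ge2$, and let $d=(k-1)(q-1)$. If
$\binom td>n$, then there is a set $X$ of points of $\PG(n-1,q)$ such that
no $k$-dimensional subspace contains exactly one point of $X$, and every
subspace that is contained in $X$ or disjoint from $X$ has dimension at
most $dt$.
\end{theorem}
\begin{proof}
Choose homogeneous forms $f_1,\dotsc,f_t\in\bF_q[x_1,\dotsc,x_n]$ of degree
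$d$ independently and uniformly at random. Let $X$ be the set of points at
which they do not all vanish.

The restriction of $f_i$ to a fixed $t$-dimensional subspace is a uniformly
random form. Since the squarefree monomials are linearly independent as
functions, it vanishes everywhere with probability at most
$q^{-\binom td}$. There are at most $q^{nt}<q^{t\binom td}$ such subspaces,
so we can fix the $f_i$ so that $X$ meets all of them. By Chevalley's
theorem, the $f_i$ have a common nonzero root in every subspace of
dimension greater than $dt$, so $X$ contains no such subspace.

Suppose that a $k$-dimensional subspace $W$ contains exactly one point of
$X$, spanned by a vector $w$ with $f_i(w)\ne0$. Since $q-1$ divides $d$, we
have $\sum_{x\in W}f_i(x)=(q-1)f_i(w)\ne0$. But a polynomial of degree less
than $k(q-1)$ sums to zero over $\bF_q^k$, a contradiction.
\end{proof}

For fixed $d$, the least admissible $t$ is at most a constant times
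$n^{1/d}$. Giving colour $1$ to $X$ and colour $2$ to its complement proves
Theorem~\ref{mainlower}.

\section{Higher Rank}

Our results leave Conjecture~\ref{conj} open in general when $k\ge5$ or
$q\ge3$. In the binary case, the proof needs the degree to be at most three
in two essential places. One is Theorem~\ref{inverse}, for which we know of
no quasipolynomial bound in characteristic two beyond the $U^4$ norm. The
other is Theorem~\ref{rank}, which is false in degree four: a product of
two quadratics of high rank has large $U^4$ norm as a phase, but retains
its degree on every subspace of small codimension. A stronger inverse
theorem alone would therefore not extend our argument to $k=5$.

\end{document}
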